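\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A counting proof of Nov\'{a}k's conjecture for large cyclic designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nov\'{a}k conjectured that every cyclic Steiner triple system of order $v\equiv 1\pmod 6$ has pairwise disjoint base blocks. Feng, Horsley and Wang proved the corresponding statement for cyclic $(v,k,\lambda)$-designs with $k\geq 2\lambda+1$ and $v$ sufficiently large, and Ming, Feng and Zhang extended it to $k\geq\lambda+2$. Both proofs depend on hypergraph theorems obtained by the R\"{o}dl nibble. We give a short self-contained proof for all $k\geq\lambda+2$, in which the nibble is replaced by one counting argument and Azuma's inequality. We also recover the stronger result of Feng, Horsley and Wang in which several blocks are taken from each orbit.
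\end{abstract}

\section{Introduction}

A \emph{$(v,k,\lambda)$-design} consists of a set of $v$ \emph{points} and a multiset of $k$-sets of points, called \emph{blocks}, such that any two points lie together in exactly $\lambda$ blocks. When $k=3$ and $\lambda=1$ it is a \emph{Steiner triple system}, or STS$(v)$. A set of pairwise disjoint blocks is a \emph{partial parallel class}.

A design is \emph{cyclic} if its points can be labelled by $\Z_v$ so that the multiset of blocks is invariant under translation. The blocks then split into \emph{orbits}, each consisting of the distinct translates $B+x$ of one block $B$. An orbit that is repeated is counted with its multiplicity. An orbit is \emph{full} if it has $v$ blocks and \emph{short} if it has fewer, and a list of \emph{base blocks} is a list of one block from each orbit. The following conjecture dates from 1974.

\begin{Conjecture}[Nov\'{a}k \cite{novak}]\label{conj:novak}
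If $v\equiv 1\pmod 6$, then every cyclic STS$(v)$ has a list of pairwise disjoint base blocks.
\end{Conjecture}

Feng, Horsley and Wang \cite{FHW} proved Conjecture~\ref{conj:novak} for prime $v$ and for all sufficiently large $v$. Their main result \cite[Theorem 3]{FHW} is the case $k\geq 2\lambda+1$ of the theorem below. The remaining cases are due to Ming, Feng and Zhang \cite[Theorem 1.7]{MFZ}.

\begin{Theorem}\label{thm:main}
For all positive integers $k$ and $\lambda$ with $k\geq\lambda+2$, there is an integer $v_0$ such that every cyclic $(v,k,\lambda)$-design with $v\geq v_0$ has a list of pairwise disjoint base blocks.
\end{Theorem}

The proof in \cite{FHW} applies the edge-colouring theorem of Pippenger and Spencer \cite{PS} to deal with almost all of the orbits, and brings in the others by a sequence of exchanges. The proof in \cite{MFZ} is a short deduction from a matching theorem of Delcourt and Postle \cite{DP}, which deals with all of the full orbits at once. In each case the main work lies in the quoted theorem. These theorems rest on the R\"{o}dl nibble, in which a matching or colouring is built in many random rounds and the degrees of what remains have to be controlled after each round.

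In this paper we prove Theorem~\ref{thm:main} without a hypergraph matching theorem and without any such iteration. Apart from textbook estimates, the only result we quote is Azuma's inequality. The main observation is that a small batch of base blocks can tile very many different sets of points, so many that it must almost tile a random set of the right size. What we prove is a packing statement for translates (see Theorem~\ref{thm:pack}), which treats short and full orbits alike and also gives the stronger result \cite[Theorem 4]{FHW} (see Corollary~\ref{cor:many}). The packing statement could itself be deduced from \cite{DP}; our contribution is its proof.

The ingredients have well known precedents. Inequality \eqref{eq:backward} is the principle behind Knuth's estimate for the size of a search tree \cite{knuth}. Our use of it is modelled on the entropy upper bounds of Radhakrishnan \cite{rad} and of Linial and Luria \cite{LL}, and Lee \cite{lee} has recently used bounds of that type to obtain lower bounds on numbers of matchings. Playing an exponentially small lower bound on a probability against a concentration inequality is an idea of Frieze \cite{frieze}. Random partitions of the points and random reserves for a greedy finish are standard devices; see, for example, \cite{EGJ} and \cite{DP} respectively.

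\section{Preliminaries}

We write $[t]=\{1,\ldots,t\}$. Asymptotic notation refers to $v\to\infty$ with $k$, $\lambda$, $\mu$ and $\e$ fixed, and all estimates are uniform over the designs and sets involved.

A list $B_1,\ldots,B_t$ of $k$-subsets of $\Z_v$, possibly with repetitions, is a \emph{$(v,k,\mu)$-difference packing} if for each nonzero $d\in\Z_v$ there are at most $\mu$ triples $(i,a,b)$ with $a,b\in B_i$ and $a-b=d$. This property is preserved when members of the list are deleted or translated. The next lemma contains all that we need to know about designs. Its second part is a variant of \cite[Lemma 3]{FHW}.

\begin{Lemma}\label{lem:design}
Let $k\geq2$ and let $B_1,\ldots,B_t$ be a list of base blocks of a cyclic $(v,k,\lambda)$-design. Then
\begin{itemize}
\item[\textup{(i)}] $B_1,\ldots,B_t$ is a $(v,k,k\lambda)$-difference packing; and
\item[\textup{(ii)}] $kt\leq\frac{\lambda}{k-1}v+\lambda k^2$.
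\end{itemize}
\end{Lemma}

\begin{proof}
If $B+g=B$ for a block $B$, then summing the elements of each side gives $kg=0$, an equation with at most $k$ solutions in $\Z_v$. So each block in the orbit of $B_i$ equals $B_i+x$ for at most $k$ values of $x$. For $d\neq0$ there are therefore at most $k\lambda$ pairs $(i,x)$ with $\{0,d\}\subseteq B_i+x$. Distinct triples $(i,a,b)$ with $a,b\in B_i$ and $a-b=d$ give distinct such pairs $(i,-b)$, and (i) follows.

Each short orbit has a block containing $0$. This block is fixed by a translation by some $g\neq0$, so it contains $\{0,g\}$, and $kg=0$. Hence there are at most $\lambda k$ short orbits. The design has $\frac{\lambda v(v-1)}{k(k-1)}$ blocks, so there are at most $\frac{\lambda v}{k(k-1)}$ full orbits. This gives (ii).
\end{proof}

Azuma's inequality (see \cite[Chapter 7]{AS}) says that if $c>0$ and $Z_0,\ldots,Z_w$ is a martingale with $|Z_i-Z_{i-1}|\leq c$ for each $i\in[w]$, then $\Prob(|Z_w-Z_0|\geq a)\leq2\exp(-a^2/(2c^2w))$ for all $a\geq0$. We use it in the following standard form.

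\begin{Lemma}\label{lem:azuma}
Let $W$ be a uniformly random $w$-subset of $\Z_v$, where $w\geq1$. Let $f$ be a real function on $w$-subsets of $\Z_v$ that changes by at most $c>0$ when one point is exchanged for another. Then, for all $a\geq0$,
\[\Prob\bigl(|f(W)-\E f(W)|\geq a\bigr)\leq2\exp\Bigl(-\frac{a^2}{2c^2w}\Bigr).\]
\end{Lemma}

\begin{proof}
Draw the points $y_1,\ldots,y_w$ of $W$ one at a time and let $Z_i=\E(f(W)\mid y_1,\ldots,y_i)$. Given $y_1,\ldots,y_{i-1}$, transposing two undrawn points $y$ and $y'$ is a bijection from the outcomes with $y_i=y$ to those with $y_i=y'$, and it alters $W$ by at most one exchange. So $|Z_i-Z_{i-1}|\leq c$ and Azuma's inequality applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We say that $B_1,\ldots,B_n$ \emph{tile} a set $W\subseteq\Z_v$ if $W$ is the disjoint union of $B_1+x_1,\ldots,B_n+x_n$ for some $x_1,\ldots,x_n\in\Z_v$. For a $k$-subset $B$ of $\Z_v$, let
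\[N(B,W)=|\{x\in\Z_v:B+x\subseteq W\}|.\]
A given point lies in $B+x$ for exactly $k$ values of $x$, and so, for every $S\subseteq\Z_v$,
\begin{equation}\label{eq:delete}
N(B,W\setminus S)\geq N(B,W)-k|S|.
\end{equation}

The proof has two steps. In Lemma~\ref{lem:count} we show that a batch of $n=\lceil v/\log v\rceil$ sets tiles a proportion $e^{-o(n)}$ of all $kn$-sets, by comparing the number of ways to assemble a tiling with the number of ways to take one apart. In Theorem~\ref{thm:pack} we give each batch its own part of a random partition of $\Z_v$. By concentration almost all of each batch fits into its part, and the few sets left over are placed greedily in a spare part.

\begin{Lemma}\label{lem:count}
Let $k\geq2$ and $\mu\geq1$ be fixed integers and let $n=\lceil v/\log v\rceil$. If $B_1,\ldots,B_n$ is a $(v,k,\mu)$-difference packing, then $B_1,\ldots,B_n$ tile at least $e^{-o(n)}\binom{v}{kn}$ subsets of $\Z_v$.
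\end{Lemma}

\begin{proof}
Let $\A$ be the family of sets tiled by $B_1,\ldots,B_n$, and let $\X$ be the set of sequences $\x=(x_1,\ldots,x_n)\in\Z_v^n$ for which $B_1+x_1,\ldots,B_n+x_n$ are pairwise disjoint. For $\x\in\X$ and $i\in[n]$, put
\[U_i(\x)=\bigcup_{j\leq i}(B_j+x_j)\qquad\text{and}\qquad N_i(\x)=N(B_i,U_i(\x))\geq1.\]

Fix $W\in\A$ and take it apart at random as follows. For $i=n,n-1,\ldots,1$, choose $x_i$ uniformly subject to $B_i+x_i$ lying in what remains of $W$, and delete $B_i+x_i$; stop if no choice is available. Each $\x\in\X$ with $U_n(\x)=W$ is produced with probability $\prod_iN_i(\x)^{-1}$, and these probabilities sum to at most $1$. Summing over $W\in\A$, we obtain
\begin{equation}\label{eq:backward}
|\A|\geq\sum_{\x\in\X}\ \prod_{i=1}^n\frac1{N_i(\x)}.
\end{equation}

Now assemble a random $\x\in\X$ in the opposite order. For $i=1,\ldots,n$, choose $x_i\in\Z_v$ uniformly subject to $B_i+x_i$ avoiding the translates already chosen. All probabilities and expectations in the rest of the proof refer to this choice. By \eqref{eq:delete} there are always at least $u=v-k^2n=(1-o(1))v$ options, so no $\x$ has probability greater than $u^{-n}$. The function $\prod_iz_i^{-1}=\exp(-\sum_i\log z_i)$ is convex for positive $z_1,\ldots,z_n$. Hence \eqref{eq:backward} and Jensen's inequality give
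\begin{equation}\label{eq:jensen}
|\A|\geq u^n\,\E\prod_{i=1}^n\frac1{N_i}\geq\prod_{i=1}^n\frac{u}{\E N_i}.
\end{equation}

It remains to bound $\E N_i$. Whatever $\x$ is, there are at most $\mu k^2$ values of $x$ for which $B_i+x$ meets some $B_j+x_j$ in two or more points. Indeed, such an $x$ satisfies $a+x=a'$ and $b+x=b'$ for some distinct $a,b\in B_i$ and some $a',b'\in B_j+x_j$. There are fewer than $k^2$ choices for $(a,b)$, then at most $\mu$ choices for $(j,a',b')$ because $a'-b'=a-b$, and these determine $x$.

For every other $x$ counted by $N_i$, the points of $B_i+x$ lie in $k$ different sets $B_j+x_j$ with $j\in[i]$. For a fixed $x\in\Z_v$, there are at most $i^k$ ways to assign distinct indices $j\in[i]$ to the points of $B_i+x$. Conditional on any values of $x_1,\ldots,x_{j-1}$, a given point lies in $B_j+x_j$ with probability at most $k/u$, so each assignment is realised with probability at most $(k/u)^k$. Thus, with $h=\lceil\mu v^{1-1/k}\rceil$,
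\begin{equation}\label{eq:mean}
\E N_i\leq\mu k^2+v\Bigl(\frac{ki}{u}\Bigr)^k\leq v\Bigl(\frac{k(i+h)}{u}\Bigr)^k,
\end{equation}
where the second inequality holds because $v(kh/u)^k\geq(\mu k)^k\geq\mu k^2$.

Since $h=o(n)$, Stirling's formula gives $\prod_{i=1}^n(i+h)=n!\binom{n+h}{h}=(n/e)^ne^{o(n)}$. Also $u^n=v^ne^{-o(n)}$. Substituting \eqref{eq:mean} into \eqref{eq:jensen}, we conclude that
\[|\A|\geq\Bigl(\frac uv\Bigr)^n\Bigl(\frac uk\Bigr)^{kn}\prod_{i=1}^n(i+h)^{-k}=e^{-o(n)}\Bigl(\frac{ev}{kn}\Bigr)^{kn}\geq e^{-o(n)}\binom{v}{kn}.\qedhere\]
\end{proof}

\begin{Theorem}\label{thm:pack}
For all integers $k\geq2$ and $\mu\geq1$ and each real $\e>0$, there is an integer $v_0$ with the following property. If $v\geq v_0$ and $B_1,\ldots,B_t$ is a $(v,k,\mu)$-difference packing with $kt\leq(1-\e)v$, then $B_1+x_1,\ldots,B_t+x_t$ are pairwise disjoint for some $x_1,\ldots,x_t\in\Z_v$.
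\end{Theorem}

\begin{proof}
Let $n=\lceil v/\log v\rceil$ and $q=\lfloor t/n\rfloor$, and split $B_1,\ldots,B_{qn}$ into $q$ batches of $n$ sets. Choose uniformly at random a partition of $\Z_v$ into parts $W_1,\ldots,W_q$ of size $kn$ and a part $R$ of size $r=v-qkn\geq\e v$. Each part is then a uniformly random set of its size.

For $j\in[q]$, let $f_j(W)$ be the largest number of members of the $j$th batch that have pairwise disjoint translates inside $W$. Removing a point from $W$ destroys at most one of a family of disjoint translates, so an exchange of points changes $f_j$ by at most $1$. By Lemma~\ref{lem:count}, and by Lemma~\ref{lem:azuma} with $a=n-\E f_j(W_j)$,
\[e^{-o(n)}\leq\Prob\bigl(f_j(W_j)=n\bigr)\leq2\exp\Bigl(-\frac{(n-\E f_j(W_j))^2}{2kn}\Bigr).\]
It follows that $\E f_j(W_j)=n-o(n)$, uniformly in $j$. So the number of sets left over, $L=t-\sum_{j=1}^qf_j(W_j)$, has expectation at most $n+q\cdot o(n)=o(v)$. By Markov's inequality, with probability $1-o(1)$ we have
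\begin{equation}\label{eq:left}
k^2L<\tfrac12\e^kv.
\end{equation}

For each $i\in[t]$ we have $\E N(B_i,R)=v\binom rk/\binom vk\geq(\e^k-o(1))v$. By \eqref{eq:delete}, Lemma~\ref{lem:azuma} applies to $N(B_i,R)$ with $c=k$, and shows that $N(B_i,R)<\frac12\e^kv$ with probability at most $e^{-\Omega(v)}$. As $t\leq v$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:reserve}
N(B_i,R)\geq\tfrac12\e^kv\quad\text{for all }i\in[t].
\end{equation}

For large $v$ we may therefore fix a partition satisfying \eqref{eq:left} and \eqref{eq:reserve}. For each $j\in[q]$, place disjoint translates of $f_j(W_j)$ members of the $j$th batch in $W_j$. Then place disjoint translates of the other $L$ sets in $R$, one at a time. At each step at most $kL$ points of $R$ have been used, so by \eqref{eq:delete} at least $\frac12\e^kv-k^2L>0$ choices are available.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm:main}}}]
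Let $B_1,\ldots,B_t$ be any list of base blocks. By Lemma~\ref{lem:design} it is a $(v,k,k\lambda)$-difference packing and, since $\lambda\leq k-2$, we have $kt\leq(1-\frac1{k-1})v+\lambda k^2\leq(1-\frac1k)v$ for large $v$. Theorem~\ref{thm:pack} with $\mu=k\lambda$ and $\e=\frac1k$ gives pairwise disjoint blocks $B_i+x_i$, one from each orbit.
\end{proof}

By repeating base blocks we also obtain \cite[Theorem 4]{FHW}, which is the case $k\geq2\lambda+1$ of the following corollary.

\begin{Corollary}\label{cor:many}
Let $k$ and $\lambda$ be positive integers with $k\geq\lambda+1$, let $s=\lfloor\frac{k-1}{\lambda}\rfloor$ and let $\e>0$. If $v$ is sufficiently large, then every cyclic $(v,k,\lambda)$-design with $t$ orbits has a partial parallel class to which every orbit contributes $s$ blocks, except for at most $\e t$ orbits that contribute $s-1$.
\end{Corollary}

\begin{proof}
We may suppose that $\e<1$. Take a list of base blocks, and form a new list with $s-1$ copies of each of the first $\lfloor\e t\rfloor$ of them and $s$ copies of each of the others. By Lemma~\ref{lem:design} the new list is a $(v,k,sk\lambda)$-difference packing, and $kt\leq v/s+O(1)$. For large $v$ the sizes of its members therefore sum to
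\[k(st-\lfloor\e t\rfloor)\leq(s-\e)kt+k\leq\Bigl(1-\frac{\e}{s}\Bigr)v+O(1)\leq\Bigl(1-\frac{\e}{2s}\Bigr)v.\]
The disjoint translates given by Theorem~\ref{thm:pack} form the required class.
\end{proof}

\section{Concluding remarks}

In \cite[Conjecture 3]{FHW} it is proposed that Theorem~\ref{thm:main} also holds when $k=\lambda+1$. With repeated orbits counted separately, as they are here and in the examples of \cite{FHW}, this case needs a restriction on short orbits. For each $v\equiv3\pmod6$ with $v\neq9$ there is a cyclic STS$(v)$ (see \cite[Theorem 7.3]{CR}), and it has at least $\lceil(v-1)/6\rceil=(v+3)/6$ orbits. Taking every block twice gives a cyclic $(v,3,2)$-design with at least $(v+3)/3$ orbits, and disjoint base blocks for it would need at least $v+3$ points.

When $k=\lambda+1$ and all orbits are full, disjoint base blocks would cover all but one of the points. Our argument does not reach this case, because it needs room for the spare part $R$. Like the earlier proofs, it applies only to large $v$, and so it does not settle Conjecture~\ref{conj:novak} for every order.

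\end{document}
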